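\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Or}{\mathcal{O}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbbm{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\fg}{\mathbf{g}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\title{Stationary Brownian Motions with One-Sided Collisions: A Direct Proof of the Airy$_{\rm stat}$ Limit}
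\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We consider Brownian particles on the line, started from a Poisson point process, each being reflected off its left neighbor. Ferrari, Spohn and Weiss proved that the fluctuations near the characteristic converge to the Airy$_{\rm stat}$ process. We give a short proof of their theorem, including their formula for the limit. It works at stationarity throughout and uses neither an initial density step nor a determinantal point process. The main observation is that the joint distribution function, integrated along the diagonal, is a Wronskian. After a triangular change of basis its large time limit can be taken entry by entry.
\end{abstract}

\section{Introduction}
Let $\{x_n(0),n\in\Z\}$ be a Poisson point process of intensity $1$, labeled increasingly with $x_0(0)\leq0<x_1(0)$, and let $B_n$ be independent standard Brownian motions. Particle $n$ is driven by $B_n$ and reflected off particle $n-1$. Iterating the Skorokhod formula for the reflection leads to the definition
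\begin{equation}\label{eqModel}
x_n(t)=\sup_{k\leq n}\{x_k(0)+Y_{k,n}(t)\},\qquad
Y_{k,n}(t)=\sup\sum_{i=k}^n\big(B_i(t_{i+1})-B_i(t_i)\big),
\end{equation}
the last supremum being over $0=t_k\leq\dots\leq t_{n+1}=t$. For a system with a leftmost particle one restricts the range of $k$.

For labels within distance $t^{2/3}$ of the characteristic $n=t$, the positions fluctuate on the scale $t^{1/3}$. Ferrari, Spohn and Weiss~\cite{FSW15}, see also~\cite{WFS17}, identified the limit as the Airy$_{\rm stat}$ process. This process had been found for the TASEP in~\cite{BFP10}, and its one-point law is due to Baik and Rains~\cite{BR00}.

Their proof perturbs the model by lowering the density to the left of the origin. The perturbed model is embedded in a signed determinantal point process, whose kernel is computed by biorthogonalization. Its scaling limit is brought into path-integral form by a theorem of~\cite{BCR15}. The perturbation is then removed twice: from the formula by analytic continuation, and from the particle system by an exit point estimate, which rests on limit theorems for GUE and spiked GUE matrices. A perturbation followed by a continuation is also the method used for other stationary models~\cite{FS06,BFP10,BCFV15,IS17}. A second route is offered by Nica, Quastel and Remenik~\cite{NQR20}, who prove convergence to the KPZ fixed point for general initial data. It builds on the solution of the TASEP~\cite{MQR21} and on the directed landscape~\cite{DOV22}. Since their formulas concern deterministic data, the stationary law would still have to be computed.

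Here we leave the model unperturbed and compute
\begin{equation}\label{eqIntro}
\E\Big[\min_k\big(a_k-x_{n_k}(t)\big)\Big]_+
=\int_0^\infty\D z\,\Pb\Big(\bigcap_k\{x_{n_k}(t)+z\leq a_k\}\Big)
\end{equation}
for the stationary system with a particle initially at the origin. The average over the initial positions is an iterated integral of total derivatives, and gives a single finite determinant. In the Hermite basis its entries converge, by dominated convergence on a line and on a circle. A Schur complement turns the limit into the formula of~\cite{FSW15}, and convexity allows us to differentiate. Apart from textbook analysis we use two results, Burke's theorem for Brownian motion and Warren's transition density. Both are stated below, and both are starting points of~\cite{FSW15} as well.

Several ingredients are borrowed. The reduction in Section~\ref{SectIC} follows~\cite{FSW15}, where the Hermite functions $\alpha_n,\beta_n$ are also used. Our Lemma~\ref{lemRandom} is the stationary counterpart of their Proposition~4.4, obtained there from a symmetrization identity. The quantity \eqref{eqIntro} is the limiting form of the shift argument of~\cite{BR00,FS06}. Integrating a transition determinant column by column appears in~\cite{War07} and, for several points and followed by a triangular reduction, in~\cite{JR22}. Viewing a large matrix as a step kernel is a device used in~\cite{Jo19}. First passage decompositions and the exponential random walk are familiar from~\cite{BCR15,MQR21,NQR20}. The basis in Section~\ref{SectBasis} is related to Gon\v{c}arov interpolation, a discrete version of which is used in~\cite{Ra26}. The finite-step process of~\cite{FSW15} does not occur in our proof, and we do not rederive the results about it.

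\section{Main results}\label{SectResults}
The rescaled process is
\begin{equation}\label{eqScaled}
X_t(r)=t^{-1/3}\big(x_{\lfloor t+2rt^{2/3}\rfloor}(t)-2t-2rt^{2/3}\big).
\end{equation}
To describe its limit, let $P_s$ be the multiplication by the indicator of $[s,\infty)$, $\bar P_s=\Id-P_s$, and $\langle f,g\rangle=\int_\R fg$. For $r<r'$ let $V_{r,r'}(x,\cdot)$ be the Gaussian density with mean $x$ and variance $2(r'-r)$, and let $V_{r,r}=\Id$. Set
\begin{equation}\label{eqA}
A_r(x)=e^{-\frac23r^3-rx}\Ai(r^2+x)=\frac1{2\pi\I}\int_{\kappa+\I\R}\D Z\,e^{Z^3/3-rZ^2-xZ},
\end{equation}
with any $\kappa>|r|$. The integrand has Gaussian decay, and one reads off
\begin{equation}\label{eqAprop}
|A_r(x)|\leq C_{r,\kappa}\,e^{-\kappa x}\quad(x\in\R),\qquad V_{r,r'}A_{r'}=A_r\quad(r\leq r').
\end{equation}

\begin{defin}[Airy$_{\rm stat}$ process, Definition 2.1 of~\cite{FSW15}]\label{defStat}
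For $r_1<\dots<r_m$ and $\vec s\in\R^m$ let
\begin{equation}\begin{gathered}
\cP=\Id-\bar P_{s_1}V_{r_1,r_2}\bar P_{s_2}\cdots V_{r_{m-1},r_m}\bar P_{s_m}V_{r_m,r_1},\\
K(x,y)=\int_0^\infty\D u\,A_{r_1}(x+u)A_{-r_1}(y+u),\\
f^*(x)=-\int_x^\infty A_{r_1},\qquad g(x)=1-\int_x^\infty A_{-r_1},\qquad \mathcal R=s_1+\int_{s_1}^\infty(1-g),\\
G_m(\vec r,\vec s)=\mathcal R-\big\langle(\Id-\cP K)^{-1}\big(\cP f^*+\cP KP_{s_1}\mathbf 1+(\cP-P_{s_1})\mathbf 1\big),g\big\rangle.
\end{gathered}\end{equation}
The joint distributions of $\mathcal A_{\rm stat}$ are
\begin{equation}\label{eqStat}
\Pb\Big(\bigcap_{k=1}^m\{\mathcal A_{\rm stat}(r_k)\leq s_k\}\Big)=\sum_{k=1}^m\frac{\partial}{\partial s_k}\Big(G_m(\vec r,\vec s)\det(\Id-\cP K)_{L^2(\R)}\Big).
\end{equation}
\end{defin}

\begin{thm}[Theorem 2.2 of~\cite{FSW15}]\label{thmMain}
As $t\to\infty$, the finite-dimensional distributions of $\{X_t(r),r\in\R\}$ converge to those of $\mathcal A_{\rm stat}$.
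\end{thm}

\begin{remark}
As in~\cite[Remark 6.2]{FSW15}, the backward operator $V_{r_k,r_1}$ fixes constants, sends $A_{r_1}(\cdot+u)$ to $A_{r_k}(\cdot+u)$, and commutes with integration over $u$. Since $K$ may grow exponentially, we let $\cP K$ act on $\mathcal H=L^2(\R,e^{2\lambda|x|}\D x)$ with some $\lambda>|r_1|$. This is a conjugation and leaves the Fredholm series unchanged. The proof will show that the inverse and the derivatives in Definition~\ref{defStat} exist, and that \eqref{eqStat} is a probability distribution.
\end{remark}

The theorem will follow from an exact formula for the \emph{semi-infinite system} $\{\tilde x_n(t),n\geq0\}$. Here $\tilde x_0(t)=B_0(t)+t$, the initial gaps are independent $\exp(1)$ variables, and the particles $n\geq1$ are reflected as before.

Fix $t>0$. For $n\in\Z$ put $E_n(w,x)=w^ne^{t(w^2-1)/2-x(w-1)}$ and, with any $R>0$,
\begin{equation}\label{eqAlphaBeta}\begin{aligned}
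\alpha_n(x)&=\frac1{2\pi\I}\int_{R+\I\R}\D w\,E_n(w,x),&\qquad f_n(x)&=1-\int_x^\infty\alpha_n,\\
\beta_n(x)&=\frac1{2\pi\I}\oint_{|w|=R}\frac{\D w}{w\,E_n(w,x)},& g_n(x)&=1-\int_x^\infty\beta_{n-1}.
\end{aligned}\end{equation}
Given $1\leq n_1<\dots<n_m=N$ and $a_1\leq\dots\leq a_m$, define $\R^m$-valued functions of $y\geq0$ by
\begin{equation}\begin{aligned}
\ff_0(y)&=\big(f_{n_k}(a_k+y)\big)_{k},&\qquad \ff_i(y)&=\big(\alpha_{n_k-i}(a_k+y)\big)_{k},\\
\fg_0(y)&=\big(g_{n_k}(a_k+y)\big)_{k},& \fg_i(y)&=\big(\beta_{n_k-i}(a_k+y)\big)_{k},
\end{aligned}\end{equation}
for $1\leq i\leq N$. Let $\rho_d(y)=\Id_{y>0}\,y^{d-1}e^{-y}/(d-1)!$ be the Gamma density, with $\rho_0$ the Dirac mass at $0$. On $\R^m$-valued functions set
\begin{equation}\label{eqV}
(\cV\varphi)_k(y)=\sum_{l<k}\int_0^\infty\D y'\,v_{kl}(y-y')\varphi_l(y'),\qquad S=(\Id+\cV)^{-1}=\sum_{p=0}^{m-1}(-\cV)^p,
\end{equation}
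where $v_{kl}(y)=\rho_{n_k-n_l}(a_k-a_l+y)$.

\begin{prop}\label{propDet}
With this notation,
\begin{equation}\label{eqDet}
\E\Big[\min_{1\leq k\leq m}\big(a_k-\tilde x_{n_k}(t)\big)\Big]_+=\det_{0\leq j,i\leq N}\big[\delta_{ji}-H(j,i)\big],
\end{equation}
where, with $\sigma=a_1-t-n_1$,
\begin{equation}\label{eqH}\begin{aligned}
H(j,i)&=\int_0^\infty S\fg_j\cdot\ff_i\qquad\text{for }(j,i)\neq(0,0),\\
1-H(0,0)&=\sigma+\int_0^\infty(1-S\fg_0\cdot\ff_0).
\end{aligned}\end{equation}
The minor with $1\leq j,i\leq N$ is the probability of $\bigcap_k\{x_{n_k}(t)\leq a_k\}$ for driftless particles $x_1,\dots,x_N$ all started at the origin.
\end{prop}

To see that these integrals converge, write $\vec 1=(1,\dots,1)$ and $\vec e=(1,0,\dots,0)$. Then $(\Id+\cV)\vec e=\vec1-\tau$, where $\tau_1=0$ and $\tau_k(y)=\int_y^\infty v_{k1}$ for $k\geq2$. Hence
\begin{equation}\label{eqSg}
S\fg_0=\vec e+S(\fg_0-\vec1+\tau).
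\end{equation}
Now $S$ is bounded on $L^1(\R_+;\R^m)$, while $\tau$, $\ff_0-\vec1$, $\fg_0-\vec1$ and $\ff_i,\fg_i$, $i\geq1$, are bounded and integrable.

\section{Semi-infinite initial conditions}\label{SectIC}
We use Burke's theorem in the form of~\cite[Theorem 2]{OCY01}, see also~\cite{HW90}. \emph{If $B,C$ are independent two-sided standard Brownian motions and
\begin{equation}
Q(t)=\sup_{s\leq t}\{B(t)-B(s)+C(t)-C(s)-(t-s)\},
\end{equation}
then $B(t)+Q(0)-Q(t)$ is a standard Brownian motion.}

Here $Q(0)$ is the supremum of a Brownian motion with variance $2$ and drift $-1$. It is therefore $\exp(1)$, and it is independent of $B$ and $C$ on $\R_+$. For $t\geq0$,
\begin{equation}
t-B(t)+Q(t)=\max\Big\{Q(0)+C(t),\sup_{0\leq s\leq t}\big(s-B(s)+C(t)-C(s)\big)\Big\}.
\end{equation}
So if a particle is reflected off a Brownian motion with drift $1$, with an independent $\exp(1)$ initial gap, its displacement is again a Brownian motion with drift $1$.

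\begin{prop}\label{propBurke}
For each $t$ there is a coupling such that $|x_n(t)-\tilde x_n(t)|\leq|x_0(0)|$ for all $n\geq0$. In particular these $x_n(t)$ are almost surely finite.
\end{prop}

\begin{proof}
Set $\zeta_n=x_n(0)$ for $n\geq1$ and $\zeta_n=x_n(0)-x_0(0)$ for $n\leq0$. Then $\zeta_0=0$ and all gaps are independent $\exp(1)$. By \eqref{eqModel}, the system $\hat x$ started from $\zeta$ differs from $x$ by at most $|x_0(0)|$. We show that $\{\hat x_n(t),n\geq0\}$ has the law of $\{\tilde x_n(t),n\geq0\}$.

Let $\hat x^{(M)}$ be obtained from $\hat x$ by deleting the particles with labels below $-M$, so that $\hat x_n^{(M)}(t)\uparrow\hat x_n(t)$. Let $\tilde x^{(M)}$ be the same truncated system with a drift $1$ added to $B_{-M}$. By Burke's theorem and induction, $\tilde x_n^{(M)}-\zeta_n$ is a Brownian motion with drift $1$ for each $n\geq-M$. Moreover $\tilde x^{(M)}_0$ is independent of $\{\zeta_n,B_n,n\geq1\}$. Thus $\{\tilde x^{(M)}_n,n\geq0\}$ has the law of the semi-infinite system for every $M$. By \eqref{eqModel},
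\begin{equation}
\hat x_n^{(M)}(t)\leq\tilde x_n^{(M)}(t)\leq\max\big\{\hat x_n^{(M)}(t),\ \zeta_{-M}+Y_{-M,n}(t)+t\big\},
\end{equation}
so it suffices that $\zeta_{-M}+Y_{-M,n}(t)\to-\infty$ in probability. With $L=n+M$ we have $\E Y_{-M,n}(L)\leq\E[\tilde x^{(M)}_n(L)-\zeta_{-M}]=2L$, and Brownian scaling gives $\E Y_{-M,n}(t)\leq2\sqrt{Lt}$. As $Y_{-M,n}(t)\geq B_n(t)$, it follows that $Y_{-M,n}(t)/M\to0$ in probability, whereas $\zeta_{-M}/M\to-1$.
\end{proof}

\section{Determinantal structure - Proof of Proposition~\ref{propDet}}
For $0\leq j\leq N$ set $b_j=a_k$, where $k$ is the smallest index with $j\leq n_k$. Since the particles are ordered, the constraints $x_{n_k}\leq a_k$ are equivalent to $x_j\leq b_j$ for all $j$.

We write $u^{(k)}$ for the $k$-th derivative of $u$ if $k\geq0$, and for its $|k|$-fold integral from $-\infty$ if $k<0$. Let $\phi$ be the centered Gaussian density of variance $t$ and $\psi=\rho_1*\phi$. Define the functionals
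\begin{equation}
\ell_0(u)=\int_{-\infty}^{b_0}\D x\,e^{x-t/2}u(x),\qquad\ell_j(u)=u^{(j-1)}(b_j),\quad1\leq j\leq N.
\end{equation}

\subsection{Fixed initial positions}
Warren's formula~\cite[Proposition 8]{War07} reads as follows. \emph{For finitely many driftless particles with one-sided reflection, the transition density in time $t$ between ordered configurations $\vec\zeta$ and $\vec\xi$ is $\det[\phi^{(j-i)}(\xi_j-\zeta_i)]_{i,j}$.}

\begin{lem}\label{lemFixed}
Let $\Phi_i(\zeta)\in\R^{N+1}$ have the components $\ell_j(\phi^{(-i)}(\cdot-\zeta))$, $0\leq j\leq N$. If the particles start at $\zeta_0\leq\dots\leq\zeta_N$ and particle $0$ has drift $1$, then
\begin{equation}
\Pb\Big(\bigcap_{j=0}^N\{x_j(t)\leq b_j\}\Big)=e^{-\zeta_0}\det\big(\Phi_0(\zeta_0),\dots,\Phi_N(\zeta_N)\big).
\end{equation}
For driftless particles $x_1,\dots,x_N$ started at the origin, the corresponding probability is $\det_{1\leq i,j\leq N}[\ell_j(\phi^{(-i)})]$.
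\end{lem}

\begin{proof}
By the Cameron--Martin formula the drift multiplies Warren's density by $e^{\xi_0-\zeta_0-t/2}$. Integrate $\xi_j$ over $[\xi_{j-1},b_j]$ for $j=N,\dots,1$ in this order, noting that $\xi_{j-1}\leq b_{j-1}\leq b_j$. Column $j$ becomes
\begin{equation}
\phi^{(j-1-i)}(b_j-\zeta_i)-\phi^{(j-1-i)}(\xi_{j-1}-\zeta_i).
\end{equation}
The second term is column $j-1$ and can be dropped. The last integration, over $\xi_0\leq b_0$, produces $\ell_0$. The driftless case is the same, with $\xi_1$ integrated from $-\infty$.
\end{proof}

\subsection{Random initial positions}
\begin{lem}\label{lemRandom}
The left hand side of \eqref{eqDet} equals $\det_{0\leq i,j\leq N}[\ell_j(\psi^{(-i)})]$.
\end{lem}

\begin{proof}
As in \eqref{eqIntro}, we shift the system by $\zeta_0$ and integrate over $\zeta_0\geq0$. The initial gaps have the density $e^{\zeta_0-\zeta_N}$. By Lemma~\ref{lemFixed} we thus have to compute
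\begin{equation}\label{eqAverage}
\int_{0\leq\zeta_0\leq\dots\leq\zeta_N}\D\vec\zeta\;e^{-\zeta_N}\det\big(\Phi_0(\zeta_0),\dots,\Phi_N(\zeta_N)\big).
\end{equation}
Put $\Psi_i(\zeta)=\int_0^\infty\D y\,e^{-y}\Phi_i(\zeta+y)$. These vectors vanish as $\zeta\to\infty$ and satisfy $\Psi_i'=-\Psi_{i-1}$ and $\Psi_i-\Psi_i'=\Phi_i$. For constant vectors $c_0,\dots,c_{k-1}$ this gives
\begin{equation}\begin{aligned}
&-\frac{\D}{\D\zeta}\Big(e^{-\zeta}\det\big(c_0,\dots,c_{k-1},\Psi_k(\zeta),\Psi_{k+1}(\zeta),\dots,\Psi_N(\zeta)\big)\Big)\\
&\qquad=e^{-\zeta}\det\big(c_0,\dots,c_{k-1},\Phi_k(\zeta),\Psi_{k+1}(\zeta),\dots,\Psi_N(\zeta)\big),
\end{aligned}\end{equation}
because differentiating $\Psi_i$ with $i>k$ repeats a column up to sign. Use this identity to integrate $\zeta_k$ over $[\zeta_{k-1},\infty)$ for $k=N,\dots,0$, with $\zeta_{-1}=0$. The result is the Wronskian $\det(\Psi_0(0),\dots,\Psi_N(0))$, whose entries are $\ell_j(\psi^{(-i)})$.
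\end{proof}

\subsection{Proof of Proposition~\ref{propDet}}\label{SectBasis}
We first collect some identities. From \eqref{eqAlphaBeta}, for all $n\in\Z$,
\begin{equation}\label{eqLadder}
(1-\partial)\alpha_n=\alpha_{n+1},\qquad\langle\rho_d,\alpha_n(x+\cdot)\rangle=\alpha_{n-d}(x),\qquad(1+\partial)\beta_n=\beta_{n-1},
\end{equation}
and the same relations hold with $f,g$ in place of $\alpha,\beta$. In particular
\begin{equation}\label{eqDiff}
f_{n+1}=f_n-\alpha_n,\qquad g_{n+1}=g_n-\beta_n,\qquad g_0=1.
\end{equation}
Now let $n\geq0$. Since $\alpha_0=\phi(\cdot-t)$, we have $\int\alpha_n=1$, and $f_0$ is a distribution function with mean $t$. Explicitly,
\begin{equation}
\alpha_n=e^{x-t/2}(-\partial)^n\phi,\qquad f_n=e^{x-t/2}(-\partial)^n\psi,\qquad\beta_n=e^{t/2-x}p_n,
\end{equation}
with the Hermite polynomials $p_n(x)=x^n/n!+\dots$ defined by $\sum_np_n(x)w^n=e^{xw-tw^2/2}$. They satisfy $p_n'=p_{n-1}$ and $\langle p_n,\phi\rangle=\delta_{n0}$. Hence, for $0\leq k,l<N$,
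\begin{equation}\label{eqOrth}
\langle\beta_l,\alpha_k\rangle=\delta_{kl},\qquad\langle\beta_l,f_N\rangle=0,\qquad\langle g_N,\alpha_k\rangle=0.
\end{equation}
The first two relations are integrations by parts, and the third follows from $g_N=1-\sum_{l<N}\beta_l$.

\begin{proof}[Proof of Proposition~\ref{propDet}]
\emph{Step 1: change of basis.} The span of $1$ and $x^le^{-x}$, $0\leq l<N$, has the basis
\begin{equation}
q_0(x)=1-e^{b_0-x}\sum_{l=0}^{N-1}\frac{(x-b_0)^l}{l!},\qquad q_j(x)=e^{t/2-x}\frac{(x-b_j)^{N-j}}{(N-j)!},\quad1\leq j\leq N.
\end{equation}
For every $j\geq0$, $q_j$ has a zero of order $N-j$ at $b_j$. Define a linear map $T$ on this span by $Tq_j=P_{b_j}q_j$. Integration by parts on $(-\infty,b_j)$ gives
\begin{equation}
\langle q_j-Tq_j,f_{N-i}\rangle=(-1)^{i+j}\ell_j(\psi^{(-i)}),\qquad0\leq i,j\leq N.
\end{equation}
The signs do not affect the determinant. We now replace
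\begin{equation}\label{eqBases}\begin{aligned}
(q_0,q_1,\dots,q_N)&\quad\text{by}\quad(g_N,\beta_{N-1},\dots,\beta_0),\\
(f_N,f_{N-1},\dots,f_0)&\quad\text{by}\quad(f_N,\alpha_{N-1},\dots,\alpha_0).
\end{aligned}\end{equation}
Both changes are triangular with unit diagonal, the first by comparing leading coefficients and the second by \eqref{eqDiff}. By Lemma~\ref{lemRandom}, the left hand side of \eqref{eqDet} is therefore $\det[\langle q-Tq,u\rangle]$, with $q$ and $u$ running through the two new lists.

In the same way $\langle q_j-Tq_j,\alpha_{N-i}\rangle=(-1)^{i+j}\ell_j(\phi^{(-i)})$ for $i,j\geq1$. By Lemma~\ref{lemFixed}, the minor without $g_N$ and $f_N$ is thus the probability in the last claim. It remains to show that the entries are $\delta_{ji}-H(j,i)$.

\emph{Step 2: the map $T$.} Given $q$, define $\gamma_1,\dots,\gamma_m$ recursively by
\begin{equation}\label{eqRec}
\gamma_k+\sum_{l<k}P_{a_k}(\rho_{n_k-n_l}*\gamma_l)=P_{a_k}(1+\partial)^{N-n_k}q.
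\end{equation}
We claim that
\begin{equation}\label{eqT}
Tq=\sum_{k=1}^m\rho_{N-n_k}*\gamma_k.
\end{equation}
By linearity we may take $q=q_j$. Let $k$ be minimal with $j\leq n_k$, so that $b_j=a_k$. For $l<k$ we have $(1+\partial)^{N-n_l}q_j=0$. Thus $\gamma_l=0$ for $l<k$, and $\gamma_k=P_{a_k}(1+\partial)^{N-n_k}q_j$. For $l\geq k$, the function $\varphi=(1+\partial)^{N-n_l}q_j$ vanishes at $a_k$ to order $n_l-j\geq n_l-n_k$. Taylor's formula with integral remainder for $e^x\varphi(x)$ then reads
\begin{equation}\label{eqTaylor}
\rho_{n_l-n_k}*\gamma_k=P_{a_k}(1+\partial)^{N-n_l}q_j.
\end{equation}
Since $a_l\geq a_k$, inserting this in \eqref{eqRec} gives successively $\gamma_l=0$ for all $l>k$. So \eqref{eqT} is the case $l=m$ of \eqref{eqTaylor}.

\emph{Step 3: the entries.} Let $q$ be the $j$-th and $u$ the $i$-th member of the new lists in \eqref{eqBases}, counted from $0$. By \eqref{eqLadder}, the recursion \eqref{eqRec} says that $\gamma_k(a_k+y)=(S\fg_j)_k(y)$. For $(j,i)\neq(0,0)$, \eqref{eqT} and \eqref{eqLadder} give $\langle Tq,u\rangle=H(j,i)$, while $\langle q,u\rangle=\delta_{ji}$ by \eqref{eqOrth}.

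In the corner entry these two terms are infinite and must be kept together. Since $\langle g_N-1,f_N\rangle=0$ by \eqref{eqOrth}, this entry is
\begin{equation}\label{eqCorner}
\langle1-Tg_N,f_N\rangle=\int(f_N-F)+\int(F-Tg_N)+\langle Tg_N,1-f_N\rangle,
\end{equation}
where $F=\rho_{N-n_1}*P_{a_1}\mathbf1$ is a distribution function with mean $a_1+N-n_1$. By \eqref{eqDiff} the first term equals $\int(f_0-F)-N=a_1-t-n_1$. By \eqref{eqT} and \eqref{eqSg} the second is $\int_0^\infty(1-S\fg_0\cdot\vec1)$. By \eqref{eqT} and \eqref{eqLadder} the third is $\int_0^\infty S\fg_0\cdot(\vec1-\ff_0)$. Their sum is $1-H(0,0)$.
\end{proof}

\section{Asymptotic analysis - Proof of Theorem~\ref{thmMain}}
Fix $r_1<\dots<r_m$ and $\vec s\in\R^m$, and set
\begin{equation}\label{eqScaling}
\e=t^{-1/3},\qquad n_k=\lfloor t+2r_kt^{2/3}\rfloor,\qquad a_k=2t+2r_kt^{2/3}+s_kt^{1/3}.
\end{equation}
For large $t$ these are ordered as Proposition~\ref{propDet} requires. Let $\widetilde X_t$ be the process \eqref{eqScaled} for the semi-infinite system, and
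\begin{equation}
\Lambda_t(\vec s)=\E\Big[\min_k\big(s_k-\widetilde X_t(r_k)\big)\Big]_+.
\end{equation}
The limiting data are $\sigma^\infty=s_1$, $v^\infty_{kl}(y)=V_{r_l,r_k}(s_l,s_k+y)$ and, for $u>0$,
\begin{equation}\begin{aligned}
\ff^\infty_u(y)&=\big(A_{r_k}(s_k+y+u)\big)_k,&\qquad\ff_0^\infty&=\vec1-\int_0^\infty\D u\,\ff^\infty_u,\\
\fg^\infty_u(y)&=\big(A_{-r_k}(s_k+y+u)\big)_k,&\fg_0^\infty&=\vec1-\int_0^\infty\D u\,\fg^\infty_u.
\end{aligned}\end{equation}
Through \eqref{eqV} and \eqref{eqH} they define an operator $S^\infty$ and a kernel $H^\infty(u,u')$, $u,u'\geq0$. Let $\sM$ be the restriction of $H^\infty$ to $u,u'>0$. Let $\mu$ be the Lebesgue measure on $(0,\infty)$ plus a unit mass at $0$. Set
\begin{equation}
\Lambda(\vec s)=\det(\Id-H^\infty)_{L^2(\mu)},\qquad\Delta(\vec s)=\det(\Id-\sM)_{L^2(\R_+)}.
\end{equation}
Whenever $\Delta\neq0$, the Schur complement formula gives
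\begin{equation}\label{eqSchur}
\Lambda=\Big(1-H^\infty(0,0)-\big\langle H^\infty(0,\cdot),(\Id-\sM)^{-1}H^\infty(\cdot,0)\big\rangle_{L^2(\R_+)}\Big)\,\Delta.
\end{equation}

\begin{prop}\label{propLimit}
As $t\to\infty$, $\Lambda_t(\vec s)\to\Lambda(\vec s)$. The function $\Lambda$ is smooth, $\Lambda(\vec s+z\vec1)=z+\Or(1)$ as $z\to\infty$, and $\Delta>0$.
\end{prop}

\begin{prop}\label{propPath}
The operator $\Id-\cP K$ is invertible on $\mathcal H$, and $\Lambda(\vec s)=G_m(\vec r,\vec s)\det(\Id-\cP K)$.
\end{prop}

These two statements imply the theorem.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $F_t$ be the joint distribution function of the $\widetilde X_t(r_k)$. Then $\Lambda_t(\vec s)=\int_0^\infty\D z\,F_t(\vec s-z\vec1)$. By monotonicity of $F_t$, for $z>0$,
\begin{equation}
\frac{\Lambda_t(\vec s)-\Lambda_t(\vec s-z\vec1)}z\leq F_t(\vec s)\leq\frac{\Lambda_t(\vec s+z\vec1)-\Lambda_t(\vec s)}z.
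\end{equation}
Letting $t\to\infty$ and then $z\downarrow0$, we obtain $F_t(\vec s)\to\sum_k\partial_{s_k}\Lambda(\vec s)$. By Proposition~\ref{propPath} this is \eqref{eqStat}.

For $m=1$ the limit $\Lambda'$ is non-decreasing with values in $[0,1]$. It tends to $0$ at $-\infty$ because $\Lambda\geq0$, and to $1$ at $+\infty$ because $\Lambda(s)=s+\Or(1)$. So each $\widetilde X_t(r_k)$ is tight as $t\to\infty$, and \eqref{eqStat} is a probability distribution for every $m$. Finally, by Proposition~\ref{propBurke}, $X_t(r_k)$ and $\widetilde X_t(r_k)$ differ by at most $t^{-1/3}|x_0(0)|$.
\end{proof}

The proof of Proposition~\ref{propLimit} needs one estimate, a form of the classical edge asymptotics of Hermite polynomials.

\begin{lem}\label{lemAsymp}
Let $r,s,n,a$ be related as in \eqref{eqScaling}. There is a constant $C$ such that, for all large $t$, all $y\geq0$ and all integers $i\geq0$,
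\begin{equation}
\e^{-1}\alpha_{n-i}(a+y/\e)\qquad\text{and}\qquad\e^{-1}\beta_{n-i}(a+y/\e)
\end{equation}
are bounded in modulus by $Ce^{-y-\e i}$. If $\e i\to u$, they converge to $A_r(s+y+u)$ and $A_{-r}(s+y+u)$, respectively.
\end{lem}

\begin{proof}
Expanding $\ln(1+\e Z)$ to third order gives, locally uniformly in $Z$,
\begin{equation}\label{eqElimit}
E_n(1+\e Z,a)\to e^{Z^3/3-rZ^2-sZ}.
\end{equation}
Moreover
\begin{equation}\label{eqFactor}
E_{n-i}(w,a+y/\e)=E_n(w,a)\cdot w^{-i}e^{-y(w-1)/\e}.
\end{equation}
Let $\kappa=|r|+2$ and $Z=\kappa+\I\eta$ with $\eta\in\R$.

For $\alpha$ choose $R=1+\kappa\e$ and $w=1+\e Z$. The second factor in \eqref{eqFactor} has modulus at most $e^{-y-\e i}$. From $\ln(1+x)\leq x$ we get
\begin{equation}
\frac{|E_n(w,a)|}{E_n(R,a)}=e^{-t\e^2\eta^2/2}\Big(1+\frac{\e^2\eta^2}{R^2}\Big)^{n/2}\leq e^{-\e^2(t-n/R^2)\eta^2/2},
\end{equation}
and $\e^2(t-n/R^2)\to2(\kappa-r)>0$.

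For $\beta$ choose $R=1-\kappa\e$ and $w=Re^{-\I\theta}$, with $\theta=\e\eta\in[-\pi,\pi]$. Then $(w-1)/\e\to-Z$, and the reciprocal of the second factor in \eqref{eqFactor} has modulus at most $e^{-y-\e i}$. From $1-\cos2\theta\leq4(1-\cos\theta)$ we get
\begin{equation}
\frac{E_n(R,a)}{|E_n(w,a)|}=e^{tR^2(1-\cos2\theta)/2-aR(1-\cos\theta)}\leq e^{-R(a-2tR)(1-\cos\theta)}.
\end{equation}
Here $1-\cos\theta\geq\e^2\eta^2/5$ and $\e^2R(a-2tR)\to2(\kappa+r)>0$.

In both cases $E_n(R,a)$ has a positive limit by \eqref{eqElimit}. The integrands in the variable $\eta$ are therefore bounded by $Ce^{-y-\e i-c\eta^2}$ for some $c>0$. This gives the bound, and dominated convergence gives the integrals \eqref{eqA}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propLimit}]
Rescale the data of Proposition~\ref{propDet} by $\sigma^t=\e\sigma$, $v^t_{kl}(y)=\e^{-1}v_{kl}(y/\e)$,
\begin{equation}
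\ff^t_0(y)=\ff_0(y/\e),\qquad\ff^t_u(y)=\e^{-1}\ff_{\lceil u/\e\rceil}(y/\e)\quad\text{for }0<u\leq\e N,
\end{equation}
and $\ff^t_u=0$ for $u>\e N$. Rescale $\fg$ in the same way, and let $S^t$, $\tau^t$, $H^t$ be built from these data. The kernel $H^t$ is a step function with respect to the cells $\{0\}$ and $(\e(i-1),\e i]$, $1\leq i\leq N$. On step functions $\Id-H^t$ acts as the matrix in \eqref{eqDet} with row $j=0$ multiplied by $\e$. Hence
\begin{equation}
\Lambda_t(\vec s)=\det(\Id-H^t)_{L^2(\mu)}.
\end{equation}

Clearly $\sigma^t\to s_1$. The shifted Gamma density $v^t_{kl}$ has mean tending to $s_l-s_k$ and variance tending to $2(r_k-r_l)$. It converges to $v^\infty_{kl}$ pointwise by Stirling's formula, and so in $L^1$ by Scheff\'e's lemma. Therefore $S^t\to S^\infty$ in operator norm on $L^1(\R_+;\R^m)$. Also $\tau^t$ converges in $L^1$, being dominated by $C/(1+y^2)$ by Chebyshev's inequality.

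By Lemma~\ref{lemAsymp}, the functions $\ff^t_u,\fg^t_u$ for $u>0$, and $\ff_0^t-\vec1,\fg_0^t-\vec1$ for $u=0$, converge pointwise and are dominated by $Ce^{-y-u}$. Inserting this and \eqref{eqSg} in \eqref{eqH}, we find for all $u,u'\geq0$
\begin{equation}\label{eqHbound}
H^t(u,u')\to H^\infty(u,u'),\qquad|H^t(u,u')|\leq Ce^{-u-u'}.
\end{equation}
By Hadamard's inequality we can pass to the limit in the Fredholm series, so $\Lambda_t\to\Lambda$. Likewise the minor in Proposition~\ref{propDet} converges to $\Delta$. Hence $\Delta$ is non-negative and non-decreasing in each $s_k$.

The limiting data are entire in $\vec s$. By \eqref{eqA} and the Gaussian form of $v^\infty_{kl}$, the bound \eqref{eqHbound} holds for $H^\infty$ locally uniformly in $\vec s\in\mathbb C^m$. So $\Lambda$ and $\Delta$ are entire.

Now replace $\vec s$ by $\vec s+z\vec1$ and let $z\to\infty$. This leaves $S^\infty$ and $\tau^\infty$ unchanged, and the bounds $Ce^{-y-u}$ gain a factor $e^{-z}$. Thus $1-H^\infty(0,0)=z+\Or(1)$, and all other values of $H^\infty$ are $\Or(e^{-z-u-u'})$. It follows that $\Delta=1+\Or(e^{-z})$ and, by \eqref{eqSchur}, $\Lambda=z+\Or(1)$. Finally, if $\Delta(\vec s)=0$, the entire function $z\mapsto\Delta(\vec s+z\vec1)$ would vanish for all $z\leq0$, hence identically. This contradicts its limit $1$.
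\end{proof}

\section{Path-integral style formula - Proof of Proposition~\ref{propPath}}
It remains to recognize \eqref{eqSchur} as the expression in Definition~\ref{defStat}. We drop the superscript $\infty$. Put $f=\mathbf1+f^*$ and
\begin{equation}
h=\cP f-P_{s_1}\mathbf1=\cP f^*+(\cP-P_{s_1})\mathbf1.
\end{equation}
Factorize $K=\sA\sB$ through $L^2(\R_+)$, with $\sA(x,u)=A_{r_1}(x+u)$ and $\sB(u,x)=A_{-r_1}(x+u)$.

\begin{proof}[Proof of Proposition~\ref{propPath}]
Let $\cP_1=P_{s_1}$ and $\cP_k=\bar P_{s_1}V_{r_1,r_2}\cdots\bar P_{s_{k-1}}V_{r_{k-1},r_k}P_{s_k}$. Decomposing a path according to the first index $l$ at which it lies above $s_l$ gives
\begin{equation}\label{eqFirst}
\cP=\sum_{l=1}^m\cP_lV_{r_l,r_1},\qquad\sum_{l\leq k}\cP_lV_{r_l,r_k}P_{s_k}=V_{r_1,r_k}P_{s_k}.
\end{equation}

For $k\geq2$ the kernel of $\cP_k$ lies between $0$ and that of $\bar P_{s_1}V_{r_1,r_k}P_{s_k}$. So $\cP_k$ maps a function bounded on $[s_k,\infty)$ to one that vanishes on $[s_1,\infty)$ and has Gaussian decay at $-\infty$. Together with \eqref{eqAprop}, this shows that $h(x)$ and $e^u(\cP\sA)(x,u)$ decay faster than any exponential in $|x|$, uniformly in $u>0$. On the other hand $g(x)$ and $e^{\kappa u}\sB(u,x)$ are $\Or(e^{\kappa|x|})$ for $|r_1|<\kappa<\lambda$.

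Thus $h\in\mathcal H$, $\sB P_{s_1}\mathbf1\in L^2(\R_+)$, and $\langle\cdot,g\rangle$ is bounded on $\mathcal H$. The operators $\cP\sA\colon L^2(\R_+)\to\mathcal H$ and $\sB\colon\mathcal H\to L^2(\R_+)$ are Hilbert--Schmidt. The same bounds justify the exchanges of integrals below.

Let $q=\sB(u,\cdot)$ if $u>0$ and $q=g$ if $u=0$. The transpose of $V_{r_1,r_k}$ is $V_{-r_k,-r_1}$, which sends $A_{-r_1}$ to $A_{-r_k}$. Applying the transpose of the second identity in \eqref{eqFirst} to $q$ therefore shows that the functions $\varphi_k(y)=(\cP_k^{\,T}q)(s_k+y)$ solve $(\Id+\cV)\varphi=\fg_u$. Hence $\varphi=S\fg_u$. By the first identity in \eqref{eqFirst}, the definition \eqref{eqH} now becomes, for $u>0$,
\begin{equation}\begin{aligned}
\sM&=\sB\cP\sA,&\qquad H(u,0)&=(\sB\cP f)(u),\\
H(0,u)&=\langle(\cP\sA)(\cdot,u),g\rangle,&1-H(0,0)&=\mathcal R-\langle h,g\rangle.
\end{aligned}\end{equation}
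For the last equality we have added and subtracted $g(s_1+y)$ under the integral in \eqref{eqH}.

Consequently $\det(\Id-\cP K)=\det(\Id-\sM)=\Delta>0$, so $\Id-\cP K$ is invertible. Formula \eqref{eqSchur} reads
\begin{equation}
\Lambda=\big(\mathcal R-\langle\chi,g\rangle\big)\det(\Id-\cP K),\qquad\chi=h+\cP\sA(\Id-\sM)^{-1}\sB\cP f.
\end{equation}
Since $(\Id-\cP K)\cP\sA=\cP\sA(\Id-\sM)$,
\begin{equation}
(\Id-\cP K)\chi=h+\cP K(\cP f-h)=\cP f^*+(\cP-P_{s_1})\mathbf1+\cP KP_{s_1}\mathbf1.
\end{equation}
Therefore $\mathcal R-\langle\chi,g\rangle=G_m(\vec r,\vec s)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BFP10} J.~Baik, P.L.~Ferrari and S.~P\'ech\'e, \emph{Limit process of stationary TASEP near the characteristic line}, Comm. Pure Appl. Math. \textbf{63} (2010), 1017--1070.

\bibitem{BR00} J.~Baik and E.M.~Rains, \emph{Limiting distributions for a polynuclear growth model with external sources}, J. Stat. Phys. \textbf{100} (2000), 523--541.

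\bibitem{BCFV15} A.~Borodin, I.~Corwin, P.L.~Ferrari and B.~Vet\H{o}, \emph{Height fluctuations for the stationary KPZ equation}, Math. Phys. Anal. Geom. \textbf{18} (2015), 20.

\bibitem{BCR15} A.~Borodin, I.~Corwin and D.~Remenik, \emph{Multiplicative functionals on ensembles of non-intersecting paths}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{51} (2015), 28--58.

\bibitem{DOV22} D.~Dauvergne, J.~Ortmann and B.~Vir\'ag, \emph{The directed landscape}, Acta Math. \textbf{229} (2022), 201--285.

\bibitem{FS06} P.L.~Ferrari and H.~Spohn, \emph{Scaling limit for the space-time covariance of the stationary totally asymmetric simple exclusion process}, Comm. Math. Phys. \textbf{265} (2006), 1--44.

\bibitem{FSW15} P.L.~Ferrari, H.~Spohn and T.~Weiss, \emph{Brownian motions with one-sided collisions: the stationary case}, Electron. J. Probab. \textbf{20} (2015), no.~69, 1--41. Statement numbers refer to arXiv:1502.01468, February 2015.

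\bibitem{HW90} J.M.~Harrison and R.J.~Williams, \emph{On the quasireversibility of a multiclass Brownian service station}, Ann. Probab. \textbf{18} (1990), 1249--1268.

\bibitem{IS17} T.~Imamura and T.~Sasamoto, \emph{Free energy distribution of the stationary O'Connell--Yor directed random polymer model}, arXiv:1701.06904 (2017).

\bibitem{Jo19} K.~Johansson, \emph{The two-time distribution in geometric last-passage percolation}, Probab. Theory Related Fields \textbf{175} (2019), 849--895.

\bibitem{JR22} K.~Johansson and M.~Rahman, \emph{On inhomogeneous polynuclear growth}, Ann. Probab. \textbf{50} (2022), arXiv:2010.07357.

\bibitem{MQR21} K.~Matetski, J.~Quastel and D.~Remenik, \emph{The KPZ fixed point}, Acta Math. \textbf{227} (2021), 115--203.

\bibitem{NQR20} M.~Nica, J.~Quastel and D.~Remenik, \emph{One-sided reflected Brownian motions and the KPZ fixed point}, Forum Math. Sigma \textbf{8} (2020), e63, arXiv:2002.02922.

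\bibitem{OCY01} N.~O'Connell and M.~Yor, \emph{Brownian analogues of Burke's theorem}, Stochastic Process. Appl. \textbf{96} (2001), 285--304.

\bibitem{Ra26} M.~Rahman, \emph{A new Fredholm kernel for the KPZ fixed point}, arXiv:2612.21993 (2026).

\bibitem{War07} J.~Warren, \emph{Dyson's Brownian motions, intertwining and interlacing}, Electron. J. Probab. \textbf{12} (2007), 573--590.

\bibitem{WFS17} T.~Weiss, P.L.~Ferrari and H.~Spohn, \emph{Reflected Brownian Motions in the KPZ Universality Class}, SpringerBriefs in Mathematical Physics, Springer, 2017, arXiv:1702.03910.
\end{thebibliography}

\end{document}
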